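\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Optimal maps with thin support]
{Optimal transport maps with $n$-dimensional support for the cost $|x-y|$ in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least dimension of the closed support of an optimal plan for the Euclidean distance cost in $\R^n$. It is always at most $n+1$, and Ng has asked whether it equals $n$ for smooth compactly supported densities. We show that it can then take every value in $[n,n+1]$, and that the excess comes only from the zeros of the densities. For measurable densities that are locally bounded away from zero and infinity on piecewise smooth open sets, we construct an optimal map whose plan has $n$-rectifiable support. The ray-monotone map can fail to have this property, even for continuous positive densities. We modify it along the transport rays by solving one-dimensional transport problems with a prescribed support, using the monotone expanders of Bourgain and Yehudayoff.
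\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\mu=f\Leb^n$, $\nu=g\Leb^n$ be probability measures on $\R^n$ with finite first moments. Monge's problem asks for a map $S$ with $S_\#\mu=\nu$ that minimizes $\int|x-S(x)|\,d\mu$. Its relaxation is
\begin{equation}\label{MK}
\min\left\{\int_{\R^n\times\R^n}|x-y|\,d\gamma\;:\;\gamma\in\Pi(\mu,\nu)\right\},
\end{equation}
where $\Pi(\mu,\nu)$ denotes the set of plans with marginals $\mu$ and $\nu$. Following the approach of Sudakov \cite{Sud}, it was proved in \cite{EG,CFM,TW,AP} that some solution of \eqref{MK} has the form $\gamma_S=(\id,S)_\#\mu$. This says little about the size of the closed set $\spt\gamma_S$, because the graph of a measurable map may be dense in a much larger set. Projecting on the first factor shows that $\dim_H\spt\gamma\geq n$ for every plan. We want to know when an optimal plan attains this bound.

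For a $C^2$ cost with invertible mixed Hessian, every optimal plan does. McCann, Pass and Warren \cite{MPW} proved, by extending an argument of Minty \cite{Min}, that the support is then locally contained in a Lipschitz manifold of dimension $n$. The mixed Hessian of $|x-y|$ has rank $n-1$, and the method loses one dimension. Pass's estimate \cite{Pas} gives the bound $n+1$ away from the diagonal, and Ng \cite{Ng} proved that every solution of \eqref{MK} has $(n+1)$-rectifiable support. Ng also observed that some solutions have dimension $n+1$. Since solutions are far from unique, he asked \cite[Question 1]{Ng} whether, for smooth compactly supported $f$ and $g$, there is always at least one with $\dim_H\spt\gamma\leq n$.

The natural candidate is the map that is monotone on each transport ray, but its known regularity does not decide the question. It is continuous for continuous positive densities on disjoint convex subsets of the plane \cite{FGP}. It need not be Lipschitz even for smooth positive densities \cite{LSW}, and continuity alone does not bound the dimension of a graph by $n$.

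We show here that the answer to the question as stated is negative, and that it becomes positive if smoothness is replaced by local upper and lower bounds on reasonable domains. The difficulty is that the one-dimensional problems on neighbouring rays can be very different, so that solutions adapted to each ray may together fill a set of dimension $n+1$. We therefore look for a single union of curves that carries a coupling for all these problems at once. Section \ref{strategy} describes the construction, section \ref{oned} solves the one-dimensional problems, and section \ref{appl} proves the main result, Theorem \ref{main}. Section \ref{counter} contains the counterexamples. Our results are the following:
\begin{itemize}
\item an optimal map with $n$-rectifiable support exists for all measurable densities that are locally bounded away from $0$ and $\infty$ on piecewise $C^{1,1}$ open sets, or on a common convex open set; the sets may overlap and may be unbounded;
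\item for densities in $C_c^\infty(\R^n)$, the least dimension of the support of an optimal plan can be any number in $[n,n+1]$;
\item for $n\geq3$, the ray-monotone plan can have support of dimension $n+1$ when the densities are continuous and positive on piecewise $C^{1,1}$ domains.
\end{itemize}

\section{Strategy of the construction}\label{strategy}

A set is called \emph{$k$-rectifiable} if it is contained in countably many Lipschitz images of subsets of $\R^k$, with no exceptional null set. An \emph{arc} is a Lipschitz image of $[0,1]$ in $\R^2$. We write $\Delta$ for the diagonal of $\R^n\times\R^n$, and we identify densities on $\R$ with the corresponding measures. The first three steps below are classical and fix the notation.

\begin{itemize}
\item By Kantorovich duality there is a $1$-Lipschitz function $u:\R^n\to\R$, maximizing $\int u\,d(\nu-\mu)$, such that a plan is optimal if and only if it is concentrated on the closed set
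$$\Gamma=\{(x,y)\;:\;u(y)-u(x)=|x-y|\}.$$
Take $(x,y),(x',y')\in\Gamma$, with midpoints $z,z'$ and displacements $e=y-x$, $e'=y'-x'$. Then
$$(|e|+|e'|)^2\leq(|y-x'|+|y'-x|)^2\leq4|z-z'|^2+|e+e'|^2,$$
and the parallelogram identity turns this into the Minty-type estimate
\begin{equation}\label{minty}
|e-e'|^2\leq4|z-z'|^2+(|e|-|e'|)^2.
\end{equation}

\item A \emph{transport ray} is a maximal nondegenerate segment, possibly unbounded, along which $u$ increases at unit speed. Let $\Tr$ be the Borel set formed by the relative interiors of the rays. Each $z\in\Tr$ lies on exactly one ray, whose direction is $\nabla u(z)$. We label that ray by $\alpha=(w,v)=(z-u(z)\nabla u(z),\nabla u(z))$ and parametrize its interior by
$$r_\alpha(t)=w+tv,\quad a_\alpha<t<b_\alpha,\qquad\text{so that }u(r_\alpha(t))=t.$$
We use the needle decomposition in the following form \cite[Theorems 1.4 and 1.5]{Kla}. One has $f=g$ a.e.\ outside $\Tr$, and
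\begin{equation}\label{needle}
\Leb^n|_{\Tr}=\int(r_\alpha)_\#(J_\alpha\Leb^1)\,d\omega(\alpha)
\end{equation}
for a measure $\omega$ on the labels, where for $\omega$-a.e.\ $\alpha$ the function $J_\alpha^{1/(n-1)}$ is positive and concave on $(a_\alpha,b_\alpha)$ and vanishes elsewhere. We take a version of $J$ that is Borel in $(\alpha,t)$.

\item Put $p_\alpha=(f\circ r_\alpha)J_\alpha$ and $q_\alpha=(g\circ r_\alpha)J_\alpha$, and let $P_\alpha,Q_\alpha$ be their distribution functions. The function $u$ is also a potential for $\mu|_\Tr$ and $\nu|_\Tr$, so an optimal plan between these measures moves mass forward within each ray. Hence, for a.e.\ $\alpha$, the densities $p_\alpha$ and $q_\alpha$ have the same finite mass $m_\alpha$, and $P_\alpha\geq Q_\alpha$. When $0<P_\alpha(s)<m_\alpha$, define
$$T_\alpha(s)=\min\{t\;:\;Q_\alpha(t)=P_\alpha(s)\}.$$
Then $(T_\alpha)_\#p_\alpha=q_\alpha$, and $T_\alpha(s)\geq s$ for $p_\alpha$-a.e.\ $s$. The \emph{ray-monotone map} is given by $T(r_\alpha(s))=r_\alpha(T_\alpha(s))$ on $\Tr$ and by $T=\id$ elsewhere. It is optimal.

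\item Suppose that $T_\alpha$ sends an interval $I$ into an interval $I'$ lying to its right. The cost is affine on $I\times I'$, so this part of the plan may be exchanged for any other with the same marginals. The technique of splitting a plan into countably many classes on which the cost is affine, and solving a constrained problem in each, is used in \cite{CDS} with convex constraints on the displacement. Our constraint will be a closed union of arcs that depends on the class but not on the ray.

\item It remains to control the closure of the modified plan. We choose the intervals so that only finitely many constraints are used near any pair of distinct points around which $f$ and $g$ are bounded above and below. The remaining pairs involve the diagonal or the boundaries of the domains, and are estimated directly.
\end{itemize}

\begin{rmk}
The proof of \eqref{minty} also answers \cite[Question 2]{Ng}. Let $F:\R^n\to\R^m$ have Lipschitz constant $1$, and consider the pairs $(x,y)$ for which $k=F(y)-F(x)$ satisfies $|k|=|x-y|$. Starting from $|k+k'|\leq|y-x'|+|y'-x|$, one gets $|e-e'|^2\leq4|z-z'|^2+|k-k'|^2$. So $(x,y)$ is a Lipschitz function of $(z,k)$, and these pairs form an $(n+m)$-rectifiable set.
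\end{rmk}

\section{Transport problems with a prescribed support}\label{oned}

Let $M\geq2$ be an integer. A pair $(p,q)$ of probability densities on $\R$ is \emph{$M$-admissible} if, up to null sets, $p$ takes values in $[1/M,M]$ on $[0,1]$, $q$ takes values in $[1/M,M]$ on some interval, and both vanish elsewhere. The length of the second interval then lies in $[1/M,M]$, while its position is arbitrary. The set of $M$-admissible pairs is closed under weak convergence of probability measures.

\subsection{Plans on finitely many curves}

We need two known results. The first is the theorem of Bourgain and Yehudayoff \cite[Theorem 4]{BY} (see also \cite[Section 1.3]{BIS}): there are $c>0$ and a finite family $\Psi$ of real M\"obius maps such that
\begin{equation}\label{expand}
\Big|[0,1]\cap\bigcup_{\psi\in\Psi}\psi(A)\Big|\geq(1+c)|A|
\end{equation}
for every measurable $A\subset[0,1]$ with $|A|\leq1/2$. The second is Strassen's theorem \cite{Str}: given a compact relation $F\subset[0,1]^2$, two probability measures $p,q$ on $[0,1]$ have a coupling concentrated on $F$ if and only if $p(A)\leq q(F(A))$ for every compact $A$. Here $F(A)=\{y:(x,y)\in F\text{ for some }x\in A\}$. The use of expansion to verify such a matching condition is familiar from measurable combinatorics \cite{LN,GMP}.

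\begin{thm}\label{plans}
For each $M$ there are an integer $N_M$ and a closed set $E_M\subset[0,1]\times\R$, every bounded part of which is covered by finitely many arcs, with the following property. Every $M$-admissible pair has a coupling concentrated on $E_M$ whose conditional measures, given the first variable, are supported on at most $N_M$ points. This coupling can be chosen as a Borel function of the pair.
\end{thm}

\begin{proof}
The image of $q$ under $t\mapsto Mt\bmod1$ has density
$$\bar q(y)=\frac1M\sum_{j\in\Z}q\Big(\frac{y+j}M\Big),\qquad y\in[0,1].$$
For a.e.\ $y$ the sum has between $1$ and $M^2+1$ nonzero terms. Thus $p$ and $\bar q$ take values in $[1/L,L]$ on $[0,1]$, with $L=M^2+1$.

Let $\Rel$ be the intersection of $[0,1]^2$ with the union of the graphs of the identity, the maps $\psi\in\Psi$, and their inverses. This is a compact, reflexive and symmetric relation. Its iterates $\Rel^i$ are compact and lie in the graphs of finitely many M\"obius maps. Choose $\ell$ with $(1+c)^\ell\geq L^2$. We check Strassen's condition for $p$, $\bar q$ and $\Rel^{2\ell}$.

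Let $A\subset[0,1]$ be compact and let $B=[0,1]\setminus\Rel^{2\ell}(A)$. We must prove $p(A)+\bar q(B)\leq1$. The $\sigma$-compact sets $\Rel^\ell(A)\supset A$ and $\Rel^\ell(B)\supset B$ are disjoint, so one of them has measure at most $1/2$. If it is the first, \eqref{expand} applies to each $\Rel^i(A)$ with $i<\ell$ and gives
$$L^2|A|\leq|\Rel^\ell(A)|\leq1-|B|.$$
Therefore $p(A)\leq L|A|\leq(1-|B|)/L\leq1-\bar q(B)$. If it is the second, exchange $(A,p)$ and $(B,\bar q)$.

We obtain a coupling of $p$ and $\bar q$ on $\Rel^{2\ell}$. The map sending a probability measure on $\Rel^{2\ell}$ to its marginals is continuous on a compact metrizable space. It therefore has a Borel right inverse on its image, which makes the choice Borel. Finally, replace the second coordinate $y$ by $(y+j)/M$ with conditional probability $q((y+j)/M)/(M\bar q(y))$. The result is a coupling of $p$ and $q$ concentrated on
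$$E_M=\big\{\big(x,(y+j)/M\big)\;:\;(x,y)\in\Rel^{2\ell},\ j\in\Z\big\},$$
and we may take $N_M=(M^2+1)(2\#\Psi+1)^{2\ell}$.
\end{proof}

\begin{rmk}
Expansion cannot be avoided in this statement. Let $A\subset[0,1]$ with $|A|\leq1/2$. Take $q$ uniform on $[0,1]$, and take $p$ equal to $3/2$ on $A$ and constant on $[0,1]\setminus A$. This pair is $2$-admissible, so $|E_2(A)\cap[0,1]|\geq\frac32|A|$.
\end{rmk}

\subsection{Maps on countably many curves}

We now remove the splitting of mass. The price is a countable family of arcs, which accumulates on only one line. The greedy step below is a variant of Kakeya's classical argument on the subsums of a series.

\begin{thm}\label{maps}
For each $M$ there is a closed set $E'_M\subset[0,1]\times\R$, covered by countably many arcs, with the following property. For every $M$-admissible pair $(p,q)$ there is a Borel map $S$ such that $S_\#p=q$ and $(s,S(s))\in E'_M$ for a.e.\ $s\in[0,1]$. If the pair is a Borel function of a parameter, $S$ can be chosen jointly Borel in the parameter and $s$.
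\end{thm}

\begin{proof}
Put $N=M^2N_M$. For $j\geq N$ and $y\in[0,1]$ define
$$x_j(y)=\frac N{j+1}+\frac{Ny}{j(j+1)},\qquad w_j(y)=\frac N{j(j+1)}\,p(x_j(y)).$$
The intervals $x_j([0,1))$ partition $(0,1)$. Hence $\bar p=\sum_{j\geq N}w_j$ is a probability density on $[0,1]$ with values in $[1/M,M]$. Theorem \ref{plans}, applied to $(\bar p,q)$, gives a coupling of the form
$$dy\otimes\sum_{i=1}^{N_M}c_i(y)\,\delta_{t_i(y)},\qquad c_i\geq0,\quad\sum_ic_i=\bar p,$$
with $(y,t_i(y))\in E_M$ whenever $c_i(y)>0$.

Fix $y$ outside a null set and regard the numbers $c_i(y)$ as capacities. For $j=N,N+1,\dots$ in turn, subtract $w_j(y)$ from the largest remaining capacity, and call its index $i_j(y)$. Ties are broken by taking the least index. Just before step $j$, the remaining capacities add up to $\sum_{k\geq j}w_k(y)\geq N/(Mj)$. The largest one is therefore at least
$$\frac N{MN_Mj}\geq\frac{MN}{j(j+1)}\geq w_j(y).$$
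So the remaining capacities stay nonnegative. Their sum tends to zero, and consequently
$$\sum_{j\,:\,i_j(y)=i}w_j(y)=c_i(y)\qquad\text{for every }i.$$

Set $S(x_j(y))=t_{i_j(y)}(y)$. For every bounded Borel function $\varphi$,
$$\int\varphi(S)\,p\,ds=\int_0^1\sum_jw_j\,\varphi(t_{i_j})\,dy=\int_0^1\sum_ic_i\,\varphi(t_i)\,dy=\int\varphi\,q\,dt.$$
Up to a null set of $s$, the graph of $S$ lies in
$$E'_M=(\{0\}\times\R)\cup\{(x_j(y),t)\;:\;(y,t)\in E_M,\ j\geq N\}.$$
This set is closed because $x_j\to0$ uniformly. In the presence of a parameter, disintegrate the Borel family of couplings and list the atoms in increasing order. This makes $c_i$ and $t_i$ jointly Borel, and the same then holds for $i_j$ and $S$.
\end{proof}

\section{Application: the cost $|x-y|$ in $\R^n$}\label{appl}

\begin{thm}\label{main}
Let $\Omega,\Lambda\subset\R^n$ be open, and let $\mu=f\Leb^n$, $\nu=g\Leb^n$ be probability measures with finite first moments, concentrated on $\Omega$ and $\Lambda$ respectively. Assume that $f$ and $1/f$ are locally bounded in $\Omega$, and that $g$ and $1/g$ are locally bounded in $\Lambda$. For every $\varepsilon>0$, problem \eqref{MK} has an optimal map $S$ and an optimal plan $\gamma$ such that:
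\begin{enumerate}
\item[(i)] $\spt\gamma_S\cap(\Omega\times\Lambda)$ and $\spt\gamma\cap(\Omega\times\Lambda)$ are $n$-rectifiable;
\item[(ii)] $\spt\gamma$ has locally finite $\Hau^n$ measure in $(\Omega\times\Lambda)\setminus\Delta$;
\item[(iii)] $|y-T(x)|\leq\varepsilon$ almost everywhere for both $\gamma_S$ and $\gamma$, where $T$ is the ray-monotone map.
\end{enumerate}
Suppose in addition that $\partial\Omega\cup\partial\Lambda$ is covered by countably many $C^{1,1}$ hypersurfaces, or that $\Omega=\Lambda$ is convex. Then the entire supports of $\gamma_S$ and $\gamma$ are $n$-rectifiable and have Hausdorff dimension $n$.
\end{thm}

\begin{proof}
Put $G=(\Omega\times\Lambda)\setminus\Delta$. Choose Borel representatives of $f$ and $g$ for which the local bounds hold everywhere. Discard an $\omega$-null set of rays, so that the properties listed in section \ref{strategy} hold on all the others. Fix $k_*\geq2$ such that $k2^{-k}\leq\varepsilon$ for all $k\geq k_*$.

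Let $I=[s_0,s_1)$ be a dyadic interval of length $2^{-k}$, with $k\geq k_*$. We call $I$ \emph{good for $\alpha$} if the following three conditions hold:
\begin{itemize}
\item $0<P_\alpha(s_0)<P_\alpha(s_1)<m_\alpha$;
\item the interval $I'=[T_\alpha(s_0),T_\alpha(s_1)]$ satisfies $s_1\leq\min I'$;
\item the measures $p_\alpha1_I$ and $q_\alpha1_{I'}$, pushed forward by $s\mapsto2^k(s-s_0)$ and $t\mapsto2^kt$ respectively and normalized to mass one, form a $k$-admissible pair.
\end{itemize}
In that case $T_\alpha$ sends $p_\alpha1_I$ to $q_\alpha1_{I'}$, and the support of the latter measure has diameter at most $k2^{-k}$.

\medskip\noindent\emph{Step 1: a uniform scale.}
We prove that for every compact $K\subset G$ there is an integer $k(K)$ with the following property, for all rays. If $0<P_\alpha(s)<m_\alpha$, $t=T_\alpha(s)\geq s$ and $(r_\alpha(s),r_\alpha(t))\in K$, then the dyadic interval of length $2^{-k(K)}$ containing $s$ is good for $\alpha$.

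Choose $\rho,D>0$ and $A\geq1$ such that, for all $(x,y)\in K$,
$$8\rho\leq|x-y|\leq D,\qquad A^{-1}\leq f\leq A\ \text{ on }\overline B(x,2\rho),\qquad A^{-1}\leq g\leq A\ \text{ on }\overline B(y,2\rho).$$
We omit the index $\alpha$. Multiplying $J$ by a constant changes neither $T$ nor the good intervals, so assume $J(\bar s)=1$ at $\bar s=(s+t)/2$. Let $\tau\in(a,b)\cap[s-2\rho,t+2\rho]$. The function $h=J^{1/(n-1)}$ is positive and concave. For $\tau\geq\bar s$ this gives $h(\tau)\leq(\tau-s)/(\bar s-s)\leq3$, and the case $\tau\leq\bar s$ is symmetric. It also gives $h(\tau)\geq\eta/(|\tau-\bar s|+\eta)$ if $\tau$ is at distance at least $\eta$ from $a$ and $b$. Hence
\begin{equation}\label{Jbounds}
\begin{gathered}
J(\tau)\leq3^{n-1},\\
J(\tau)\geq(\eta/D)^{n-1}\quad\text{if }a+\eta\leq\tau\leq b-\eta\text{ and }0<\eta\leq2\rho.
\end{gathered}
\end{equation}

The lower bound degenerates at the ends of the ray, but the balance of mass keeps $s$ and $t$ away from them. Indeed, with $m_0=A^{-1}\rho(\rho/D)^{n-1}$,
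$$P(s)=Q(t)\geq\int_{t-2\rho}^{t-\rho}q\geq m_0,\qquad m-Q(t)=m-P(s)\geq\int_{s+\rho}^{s+2\rho}p\geq m_0.$$
Put $\delta=m_0/(2\cdot3^{n-1}A)\leq\rho/2$. If $s-a<2\delta$, the upper bound in \eqref{Jbounds} would give $P(s)<m_0$. So $s-a\geq2\delta$, and in the same way $b-t\geq2\delta$. With $L=A(D/\delta)^{n-1}$, we deduce from \eqref{Jbounds} that
$$L^{-1}\leq p\leq L\ \text{ on }[s-\delta,s+\delta],\qquad L^{-1}\leq q\leq L\ \text{ on }[t-\delta,t+\delta].$$

Choose $k=k(K)\geq\max(k_*,L^2)$ with $L^22^{-k}<\delta$, and let $I=[s_0,s_1)\ni s$ be dyadic of length $2^{-k}$. Then $|P(s_i)-P(s)|<\delta/L$ for $i=0,1$, so
$$Q(t-\delta)<P(s_0)<P(s_1)<Q(t+\delta).$$
Thus $I\subset[s-\delta,s+\delta]$ and $I'\subset[t-\delta,t+\delta]$, and the first two conditions for goodness hold. The rescaled densities take the values $2^{-k}p/\int_Ip$ and $2^{-k}q/\int_Ip$, which lie in $[L^{-2},L^2]$. This gives the third condition.

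\medskip\noindent\emph{Step 2: the new plans.}
For each $\alpha$, consider the good intervals that are maximal for inclusion. They are pairwise disjoint, and every good interval lies in one of them. For $\mu$-a.e.\ $x$ with $T(x)\neq x$ we have $(x,T(x))\in G$. By Step 1, $T$ is therefore the identity $\mu$-a.e.\ outside the union of the segments $r_\alpha(I)$, where $I$ runs over the maximal good intervals.

On each maximal good interval $I$, of length $2^{-k}$, replace the monotone coupling of $p_\alpha1_I$ and $q_\alpha1_{I'}$ by the coupling of Theorem \ref{plans} with $M=k$, scaled back. Carry these couplings to the rays by $r_\alpha$, integrate them against $\omega$, and keep the remaining diagonal part of $\gamma_T$. Call the result $\gamma$. Using Theorem \ref{maps} instead defines a map $S$. Both constructions are measurable: there are countably many dyadic intervals, each is maximal good for a Borel set of $\alpha$, and the choices in section \ref{oned} are Borel.

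Each replacement preserves both marginals, so $\gamma$ and $\gamma_S$ belong to $\Pi(\mu,\nu)$ by \eqref{needle}. Since $I'$ lies to the right of $I$, both plans are concentrated on $\Gamma$ and hence are optimal. On a piece coming from an interval of length $2^{-k}$ we have, almost everywhere,
\begin{equation}\label{close}
|y-T(x)|\leq k2^{-k},\qquad(u(x),u(y))\in F_k.
\end{equation}
Here, for $\gamma$,
$$F_k=\{(2^{-k}(i+s),2^{-k}t)\;:\;i\in\Z,\ (s,t)\in E_k\},$$
and for $\gamma_S$ the set $E_k$ is replaced by $E_k'$. In both cases $F_k$ is closed and independent of $\alpha$. The first part of \eqref{close} proves (iii).

\medskip\noindent\emph{Step 3: passing to the closure.}
Fix a point of $G$. Let $K\subset G$ be a closed ball of radius $2\eta$ centred there, and let $U$ be the concentric open ball of radius $\eta$. Suppose that a piece coming from a maximal good interval $I$ of length $2^{-k}$ charges $U$, and that $k2^{-k}<\eta$. By \eqref{close} there is $s\in I$ with $(r_\alpha(s),r_\alpha(T_\alpha(s)))\in K$. Step 1 and the maximality of $I$ give $k\leq k(K)$.

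So there is an integer $k_1$, independent of the ray, such that only pieces with $k\leq k_1$ charge $U$. The diagonal part does not charge $U$. For either plan, the part of the support in $U$ is therefore contained in the closed set
\begin{equation}\label{local}
\{(x,y)\in\Gamma\;:\;(u(x),u(y))\in F_{k_*}\cup\dots\cup F_{k_1}\}.
\end{equation}

\medskip\noindent\emph{Step 4: rectifiability in $G$.}
Let $(x_0,y_0)\in\Gamma\setminus\Delta$ and $\rho=|x_0-y_0|/4$. Let $H$ be the hyperplane bisecting $[x_0,y_0]$ orthogonally. If $U$ is a small neighbourhood of $(x_0,y_0)$, every segment $[x,y]$ with $(x,y)\in\Gamma\cap U$ crosses $H$ at a point $z$ at distance at least $\rho$ from its ends. Let $Z\subset H\cap\Tr$ be the bounded set of these crossing points, and write $v=\nabla u$ on $Z$. Applying \eqref{minty} to the pairs $(z-\rho v(z),z+\rho v(z))$ gives $|v(z)-v(z')|\leq|z-z'|/\rho$. Every $(x,y)\in\Gamma\cap U$ can be written as
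\begin{equation}\label{chart}
\big(z+(s-u(z))v(z),\;z+(t-u(z))v(z)\big),\qquad z\in Z,\ s=u(x),\ t=u(y),
\end{equation}
and this expression is Lipschitz in $(z,s,t)$ on bounded sets. These are the usual ray coordinates of \cite{CFM}, used also in \cite{Ng}.

When $(s,t)$ is restricted to one arc, \eqref{chart} describes a Lipschitz image of a bounded subset of $\R^n$. In \eqref{local}, countably many arcs occur for $\gamma_S$, and locally finitely many for $\gamma$. Since $\Delta$ is $n$-rectifiable, (i) and (ii) follow.

\medskip\noindent\emph{Step 5: boundaries of class $C^{1,1}$.}
Both supports lie in $\Gamma\cap(\overline\Omega\times\overline\Lambda)$. By symmetry, it suffices to prove that $\{(x,y)\in\Gamma:x\in\Sigma\}$ is $n$-rectifiable for a $C^{1,1}$ hypersurface $\Sigma$. Rays may start on $\Sigma$ and be tangent to it, so we use coordinates different from \eqref{chart}.

After a countable decomposition and a rotation, we may assume that $\Sigma$ is parametrized by $X(\xi)=(\xi,\phi(\xi))$, with $\xi$ in a ball of $\R^{n-1}$ and $\nabla\phi$ Lipschitz. We may also restrict to pairs with $\rho\leq|x-y|\leq1/\rho$. Take two such pairs, with $x=X(\xi)$, $x'=X(\xi')$ and unit directions $v,v'$, and put $d=x'-x$. Then
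$$u(x')\geq u(x)+\rho-|\rho v-d|\geq u(x)+v\cdot d-\frac{|d|^2}{2\rho}.$$
Adding the symmetric inequality gives $(v'-v)\cdot d\geq-|d|^2/\rho$. Set $\pi=DX(\xi)^Tv$ and $\pi'=DX(\xi')^Tv'$. Both $DX(\xi)(\xi'-\xi)$ and $DX(\xi')(\xi'-\xi)$ differ from $d$ by $O(|\xi'-\xi|^2)$. Hence, for a constant $C$,
$$(\pi'-\pi)\cdot(\xi'-\xi)\geq-C|\xi'-\xi|^2.$$
The variable $\zeta=\pi+(C+1)\xi\in\R^{n-1}$ thus satisfies $|\xi'-\xi|\leq|\zeta'-\zeta|$. It follows that $\xi$ and $\pi$ are Lipschitz functions of $\zeta$. So are $x$, the unit normal to $\Sigma$ at $x$, and the tangential part $v_\Sigma=DX(DX^TDX)^{-1}\pi$ of $v$.

The normal component of $v$ is $\theta=\pm(1-|v_\Sigma|^2)^{1/2}$. It is a Lipschitz function of $\zeta$ on each of the classes $\{\theta=0\}$, $\{\theta\geq1/j\}$ and $\{\theta\leq-1/j\}$, $j\geq1$. On each class, $(x,y)$ is then a Lipschitz function of $(\zeta,|x-y|)\in\R^n$, as required.

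\medskip\noindent\emph{Step 6: a common convex domain.}
Let $\Omega=\Lambda$ be convex. By symmetry we need only consider $(x,y)\in\Gamma\setminus\Delta$ with $x\in\partial\Omega$ and $y\in\overline\Omega$. By \eqref{minty}, the pairs whose midpoint lies on $\partial\Omega$ form a Lipschitz image of a subset of $\partial\Omega\times\R$, which is $n$-rectifiable.

The other pairs have their midpoint in $\Omega$. They are covered by countably many neighbourhoods as in Step 4, each so small that $B(z,\delta)\subset\Omega$ for some $\delta>0$ and all $z\in Z$. In one of them, write $x=z-\tau v(z)$ and $x'=z'-\tau'v(z')$, where $\tau,\tau'$ are positive and bounded. For $0\leq\theta<1$,
$$z'-\theta\tau v(z')=\theta x+(1-\theta)\Big(z'+\frac\theta{1-\theta}\big(z'-z-\tau(v(z')-v(z))\big)\Big).$$
By convexity this point lies in $\Omega$ as soon as $(1-\theta)\delta>|z'-z|+\tau|v(z')-v(z)|$, and then $\tau'>\theta\tau$. Together with the symmetric statement, this gives $|\tau-\tau'|\leq C|z-z'|$. So $(x,y)$ is a Lipschitz function of $(z,|x-y|)\in H\times\R$.

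In both cases the supports are $n$-rectifiable. Their projections on the first factor have positive Lebesgue measure, so their dimension is exactly $n$.
\end{proof}

\begin{rmk}
Conclusions (i)--(iii) apply to all continuous densities with finite first moments, with $\Omega=\{f>0\}$ and $\Lambda=\{g>0\}$. If $f$ and $g$ are positive on all of $\R^n$, there is no boundary condition to check. If they are smooth, each zero of finite order lies on the regular part of the zero set of some derivative, and these regular parts are countably many smooth hypersurfaces. So Ng's question has a positive answer whenever the zeros of infinite order of $f$ on $\partial\Omega$, and of $g$ on $\partial\Lambda$, are covered by countably many $C^{1,1}$ hypersurfaces. We do not know whether Lipschitz hypersurfaces would suffice in Theorem \ref{main}.
\end{rmk}

\section{Counterexamples}\label{counter}

In this section $V=(0,1)^{n-1}$, and points of $\R^n$ are written $(z,t)$ with $z\in\R^{n-1}$.

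\subsection{Smooth densities with a large zero set}

\begin{thm}\label{smooth}
For every $n\geq2$ and $d\in[n,n+1]$ there are probability densities $f,g\in C_c^\infty(\R^n)$ such that
$$\min\{\dim_H\spt\gamma\;:\;\gamma\text{ solves }\eqref{MK}\}=d.$$
For $d=n+1$ they can be chosen so that $\Hau^{n+1}(\spt\gamma)>0$ for every solution $\gamma$.
\end{thm}

\begin{proof}
Take a nonempty, compact, nowhere dense set $K\subset V$ with $\dim_HK=d-2$, of positive Lebesgue measure if $d=n+1$. Put $O=V\setminus K$. For $j\geq1$, choose distinct points $z_j\in O$ with $\operatorname{dist}(z_j,K)\to0$, and open intervals $I_j\subset(0,1)$ and $I_j'\subset(2,3)$. Since $O$ is dense in $V$, we can do this so that every neighbourhood of every point of $K\times[0,1]\times[2,3]$ contains one of the sets $\{z_j\}\times\overline{I_j}\times\overline{I_j'}$.

Let $\beta_j,\beta_j'$ be smooth probability densities supported in $I_j,I_j'$. The points $z_j$ do not accumulate in $O$, so there are nonnegative $\chi_j\in C_c^\infty(O)$ with $\chi_j(z_j)>0$ and $\chi_j(z_i)=0$ for $i\neq j$. We take them so small that $\chi_j\otimes\beta_j$ and $\chi_j\otimes\beta_j'$ have $C^j$ norm at most $2^{-j}$.

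Let $\beta_0,\beta_0'$ be smooth probability densities on $\R$ that are positive exactly on $(0,1)$ and $(2,3)$. We also need a smooth $\chi_0\geq0$ on $\R^{n-1}$, positive exactly on $O$, with $\chi_0(z_j)<\chi_j(z_j)$ for all $j\geq1$. To build it, take nonnegative $\psi_i\in C_c^\infty(O)$, $i\geq1$, whose positivity sets cover $O$. Each support contains finitely many $z_j$, so after scaling we have $\|\psi_i\|_{C^i}\leq2^{-i}$ and $\psi_i(z_j)\leq2^{-i-1}\chi_j(z_j)$ for all $j$. Put $\chi_0=\sum_i\psi_i$. Now define
$$f(z,s)=c\sum_{j\geq0}\chi_j(z)\beta_j(s),\qquad g(z,t)=c\sum_{j\geq0}\chi_j(z)\beta_j'(t),$$
where $c$ normalizes the common mass. These functions are smooth, with $\{f>0\}=O\times(0,1)$ and $\{g>0\}=O\times(2,3)$.

The two densities have equal integrals on each vertical line, so some plan moves all the mass vertically upwards. Hence $u(z,t)=t$ is a potential, and every optimal plan $\gamma$ is concentrated on pairs $((z,s),(z,t))$. We identify such a pair with $(z,s,t)$. For $z$ close to $z_j$ we have $\chi_j(z)>\frac12\sum_{i\geq0}\chi_i(z)$. On the vertical line through $z$, more than half of the source is then in $I_j$, and more than half of the target is in $I_j'$. Every coupling on that line must charge $I_j\times I_j'$. Thus $\gamma(W\times I_j\times I_j')>0$ for every neighbourhood $W$ of $z_j$, and
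$$\spt\gamma\supset K\times[0,1]\times[2,3].$$
This set has dimension $d$, and it has positive $\Hau^{n+1}$ measure when $d=n+1$.

Conversely, Theorem \ref{main}(i) gives an optimal plan whose support is $n$-rectifiable inside $O\times(0,1)\times(2,3)$. The rest of its support lies in the union of $K\times[0,1]\times[2,3]$ and the boundary of the box $V\times(0,1)\times(2,3)$. Its dimension is therefore $d$.
\end{proof}

\subsection{The ray-monotone map}

Our last result shows that one cannot in general take $S=T$ in Theorem \ref{main}. We make the curvature of the level sets of $u$ oscillate in a way that the mass balance does not detect.

\begin{thm}\label{mono}
Let $n\geq3$. There are bounded open sets $\Omega,\Lambda$ with disjoint closures, whose boundaries are covered by finitely many $C^{1,1}$ hypersurfaces, and probability densities on them that are continuous and positive up to the boundary, such that $\Hau^{n+1}(\spt\gamma_T)>0$.
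\end{thm}

\begin{proof}
For a small $(n-1)\times(n-1)$ matrix $B$ put
$$J_B(t)=\det(\mathrm{Id}-tB),\qquad H(B)=\int_2^3J_B\,dt\Big/\int_0^1J_B\,dt.$$
For $s\in[0,1]$, define $\theta(B,s)\in[2,3]$ by $\int_2^{\theta}J_B=H(B)\int_0^sJ_B$. Both $H$ and $\theta$ are continuous. For small $\tau\geq0$, the matrix
$$B_\tau=\operatorname{diag}\Big(\tau,-\frac\tau{1-3\tau},0,\dots,0\Big)$$
satisfies $J_{B_\tau}(t)=1+\lambda t(3-t)$, with $\lambda=\tau^2/(1-3\tau)$. The symmetry $t\mapsto3-t$ gives $H(B_\tau)=1$. On the other hand,
\begin{equation}\label{moves}
\frac{\partial}{\partial\lambda}\theta(B_\tau,s)\Big|_{\lambda=0}=2s^2-2s\neq0\qquad\text{for }0<s<1.
\end{equation}

Let $K\subset V$ be compact, nowhere dense and of positive measure. Choose disjoint closed balls $D_j=\overline B(z_j,\rho_j)\subset V\setminus K$, with $\rho_j\to0$, whose centres accumulate exactly on $K$. Fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For a small $\tau_0>0$ and $j\geq1$ set
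$$\tau_j(z)=\tau_0\,\zeta\Big(\frac1j\log\frac{|z-z_j|}{\rho_j}\Big),\qquad\phi_j(z)=\frac12B_{\tau_j(z)}(z-z_j)\cdot(z-z_j).$$
Each $\phi_j$ is smooth and supported in $D_j$. Since $|D^i\tau_j|\leq C\tau_0j^{-1}|z-z_j|^{-i}$ for $i=1,2$, we have
\begin{equation}\label{bumps}
|\nabla\phi_j|\leq C\tau_0\rho_j,\qquad|D^2\phi_j-B_{\tau_j}|\leq C\tau_0/j.
\end{equation}
So $\phi=\sum_j\phi_j$ is of class $C^{1,1}$, with $|D^2\phi|\leq1/10$ if $\tau_0$ is small.

The graph of $\phi$ then has reach at least $10$ \cite{Fed}. Let $\mathbf n$ be its upper unit normal and $u$ the signed distance to it. The map
$$\Phi(z,t)=(z,\phi(z))+t\,\mathbf n(z)$$
is bi-Lipschitz from $\R^{n-1}\times(-4,4)$ onto $\{|u|<4\}$. On this set $u$ is $C^{1,1}$, and $u(\Phi(z,t))=t$. The Jacobian of $\Phi$ is a.e.\ equal to $(1+|\nabla\phi|^2)^{1/2}J_{W(z)}(t)$, where $W$ is the shape operator of the graph, with the sign for which $W=D^2\phi$ when $\nabla\phi=0$. We may take $W=0$ outside the balls. On $D_j$ the matrix $W$ is continuous and vanishes on $\partial D_j$, and by \eqref{bumps}
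$$\sup_{D_j}|W-B_{\tau_j}|\longrightarrow0\qquad\text{as }j\to\infty.$$
Because $H(B_\tau)=1$, the function $H(W)-1$ is a uniformly convergent sum of continuous functions supported in the balls. Hence $H(W)$ is continuous, although $W$ is not.

Let $\Omega=\Phi(V\times(0,1))$ and $\Lambda=\Phi(V\times(2,3))$. Their boundaries lie in level sets of $u$ and in vertical hyperplanes. Put $f(\Phi(z,s))=cH(W(z))$ on $\Omega$ and $g=c$ on $\Lambda$, with $c=1/|\Lambda|$. The two measures have equal mass on almost every normal segment. So $u$ is a potential, and
$$T(\Phi(z,s))=\Phi\big(z,\theta(W(z),s)\big).$$
This map is continuous on $\Phi(D_j\times(0,1))$, so its graph over that set lies in $\spt\gamma_T$.

Fix $z\in K$, $s\in(0,1)$ and $\tau\in[0,\tau_0]$. Along a subsequence with $z_j\to z$, choose $z_j'\in D_j$ with $\tau_j(z_j')=\tau$. Then $W(z_j')\to B_\tau$, while $\Phi(z,t)=(z,t)$ for all $t$. Passing to the limit gives
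$$\big((z,s),(z,\theta(B_\tau,s))\big)\in\spt\gamma_T.$$
By \eqref{moves}, the last coordinate covers a nondegenerate interval as $\tau$ varies. Since $K$ has positive measure, Fubini's theorem concludes the proof.
\end{proof}

\end{document}
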